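# Constant Metric Distortion for Matching in Every Fixed Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study one-sided matching in an unknown metric space. Each of $n$ agents ranks $n$ items by distance, and an algorithm that sees only the rankings must find a matching of small total cost. The best possible approximation ratio, called the distortion, is $3$ on the line and $\Omega(\log n)$ in general metrics. Whether it is bounded in the Euclidean plane was open. We show that it is bounded in every fixed dimension. A randomized ordinal algorithm achieves distortion $2^{O(q)}$ in every $q$-dimensional normed space and, more generally, $\lambda^{O(1)}$ in all metrics of doubling constant $\lambda$, for any number of agents. The latter bound is optimal up to the constant in the exponent.

## 1 Introduction

Schools, housing and other indivisible resources are usually assigned from rankings, although the quality of an assignment depends on numerical costs. The *distortion* of an algorithm measures the resulting loss [19, 4]. In the metric model [3], costs are distances in a hidden metric space. The distortion is then the worst-case ratio between the expected cost of the algorithm and the optimal cost.

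For matching, this question was introduced by Caragiannis et al. [7], who showed that random serial dictatorship has distortion at most $n$. Anari, Charikar and Ramakrishnan [2] gave a deterministic algorithm with distortion $O(n^2)$, and a lower bound of $\Omega(\log n)$ that also applies to randomized algorithms. Charikar et al. [8] recently obtained the first sublinear upper bound, $O(n^{\log_4 3})$.

The line is much easier: Filos-Ratsikas et al. [9] showed that its optimal distortion is $3$. Their algorithm recovers enough of the left-to-right order of the points to match along it, an approach with no analogue in two dimensions. They proposed the Euclidean plane as a next case to study. To our knowledge, the best published bound for the plane is the polynomial one for general metrics. Is constant distortion a consequence of the order on the line, or of its low dimension?

### 1.1 Our Contribution

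We show that low dimension is enough.

**Informal Theorem 1.** *For every $\lambda$ there is a randomized ordinal algorithm for one-sided matching with distortion $\lambda^{O(1)}$ on all metrics of doubling constant $\lambda$. In particular, the distortion is constant in the plane and $2^{O(q)}$ in $\mathbb R^q$ under any norm.*

The construction of [2] gives a lower bound of $\Omega(\lambda)$, so we obtain the following.

**Informal Theorem 2.** *The optimal randomized distortion on metrics of doubling constant $\lambda$ is $\lambda^{\Theta(1)}$. In $\ell_\infty^q$ it is $2^{\Theta(q)}$.*

The result concerns the information contained in rankings. The algorithm needs a bound on $\lambda$, and we do not claim that it runs in polynomial time.

By the minimax theorem, it suffices to show that the optimal cost is subadditive, up to a constant factor, on doubling metrics that induce the same rankings. There are two obstacles.

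First, items rank nobody, so different metrics may place an item next to different agents. Section 4 shows that in doubling metrics the optimal matchings pay for this ambiguity.

Second, the metrics may disagree at unboundedly many scales, and we cannot afford a loss per scale. Section 5 builds one auxiliary metric against which all of them can be compared. It then splits an optimal dual solution for their sum into one function per metric.

### 1.2 Further Related Work

Anshelevich and Zhu [5] obtain distortion $3$ when the item locations are known. We borrow their step of moving each agent to its favorite item. Other kinds of additional information are studied in [11], and predictions on the line in [14]. Hastings and Ramakrishnan [13] consider fairness objectives in general metrics. Haqi and Oveis Gharan [12] show how to derandomize matching algorithms at a polylogarithmic loss. The doubling dimension was used to bound distortion in voting by Anagnostides, Fotakis and Patsilinakos [1].

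Two ideas in Section 5 come from analysis. The halving argument adapts Frink's metrization lemma [10]; see Schroeder [17] for the sharpness of its constant $2$. The splitting of Lipschitz functions is a localized version of the $K$-divisibility of Brudnyi and Krugljak [6]. We prove the versions that we need. The external results we use are the minimax theorem [18], Kantorovich–Rubinstein duality [15], and Ville's inequality for nonnegative supermartingales [16].

## 2 Preliminaries

There is a set $A$ of $n$ agents and a set $G$ of $n$ items. Agent $a$ has a strict ranking $\succ_a$ of $G$, with favorite item $\mathrm{top}(a)$. A metric $d$ on $A\cup G$, in which distinct points may be at distance zero, is *consistent* if $g\succ_a g'$ implies $d(a,g)\le d(a,g')$.

For a perfect matching $M$, we write $M(x)$ for the partner of $x$. Let $\mathrm{SC}(M|d)=\sum_a d(a,M(a))$ and $\mathrm{OPT}(d)=\min_M \mathrm{SC}(M|d)$. An ordinal algorithm maps rankings to a lottery over matchings. It has distortion at most $C$ on a class of metrics if $\mathbb E[\mathrm{SC}(M|d)]\le C\cdot\mathrm{OPT}(d)$ for every profile and every consistent $d$ in the class.

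For an integer $\lambda\ge2$, a metric is *$\lambda$-doubling* if every subset is a union of at most $\lambda$ sets of at most half its diameter. A set of diameter $\Delta$ then has at most $\lambda^h$ points with pairwise distances above $2^{-h}\Delta$. By the usual volume argument, subsets of $q$-dimensional normed spaces are $9^q$-doubling.

We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if both directions hold.

### 2.1 Sums of consistent metrics

Fix a profile and consistent $\lambda$-doubling metrics $d_1,\dots,d_m$, with optimal matchings $M_1,\dots,M_m$. Put $\mathbf d=(d_1,\dots,d_m)$. Inequalities, maxima and minima of vectors are coordinatewise, and $\|\cdot\|$ is the $\ell_1$ norm. Define
$$D=\|\mathbf d\|,\qquad U=\sum_i\mathrm{OPT}(d_i),\qquad \nu(a)=D(a,\mathrm{top}(a)),\qquad R(g)=\min_{a\in A}D(a,g).$$
Note that $\sum_a\nu(a)\le U$.

We use the following fact throughout. If $g$ is strictly closer to $a$ than $g'$ is, in a single $d_i$ or in $D$, then $g\succ_a g'$ and hence $\mathbf d(a,g)\le\mathbf d(a,g')$.

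### 2.2 Structural properties

**Lemma 2.1.** *For every agent $a$ and $s\ge0$ there is a vector $\mathbf w$ with $\|\mathbf w\|\le2s$ such that $\mathbf d(z,z')\le\mathbf w$ for all items $z,z'$ within $D$-distance $s$ of $a$.*

*Proof.* Take $\mathbf w=2\mathbf d(a,z'')$, where $z''$ is the least preferred such item. ∎

The sum $D$ inherits a packing bound for items that are near agents.

**Lemma 2.2.** *Let $Z$ be a set of items with pairwise $D$-distances in $[s,\Gamma s]$, where $s>0$ and $\Gamma\ge1$. Suppose each $z\in Z$ has an agent $b_z$ with $D(b_z,z)\le s/4$. Then $|Z|\le16\Gamma\lambda^h$, where $h=\lceil\log_2 16\Gamma\rceil$.*

*Proof.* Assume $|Z|\ge2$. Let $e_j(z)$ be the $d_j$-distance from $z$ to $Z\setminus\{z\}$, and let $z^*$ be the favorite of $b_z$ in that set. Then $d_j(z,z^*)\le2d_j(b_z,z)+e_j(z)$ for every $j$, so $\sum_je_j(z)\ge s/2$.

By Lemma 2.1, the $d_j$-diameter of $Z$ is at most $w_j$, where $\|\mathbf w\|\le4\Gamma s$. All but $\lambda^h$ points $z$ have $e_j(z)\le2^{-h}w_j$. Averaging over $z$ gives $s/2\le4\Gamma s(2^{-h}+\lambda^h/|Z|)$, and the bound follows. ∎

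## 3 Doubling metrics: Achieving constant distortion

### 3.1 Distortion lower bound for any algorithm

The following is the instance of [2], with the dimension recorded.

**Theorem 3.1.** *If a space contains $k+2$ points at mutual distance $1$, then every randomized ordinal algorithm has distortion at least $k/2$ in it, for $n=2^k$. This gives $(\lambda-2)/2$ for $\lambda$-doubling metrics, $2^{q-1}-1$ for $\ell_\infty^q$, and $(q-1)/2$ for Euclidean $\mathbb R^q$.*

*Proof.* The agents are the leaves of a complete binary tree of height $k$. The items are its internal nodes and one extra item $z$. An agent with ancestors $v_1,\dots,v_k$, listed upward, ranks $v_1$, then $v_2$, then the remaining items below $v_2$, then $v_3$, and so on, with $z$ last.

Choose a uniformly random agent $a^*$, with ancestors $v_1,\dots,v_k$. Let $P_j$ consist of $v_j$ and the subtree below $v_j$ that does not contain $a^*$. Place $a^*,z,P_1,\dots,P_k$ at the $k+2$ points.

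This metric is consistent. Each $P_j$ has as many agents as items, so $\mathrm{OPT}=1$. For any fixed matching, the partner of $v_j$ lies outside $P_j$ with probability at least $1/2$. The expected cost is therefore at least $k/2$. ∎

### 3.2 The matching algorithm

Given a profile, the algorithm chooses a lottery that minimizes the worst-case ratio over all consistent $\lambda$-doubling metrics. A minimizer exists because the set of lotteries is compact.

**Theorem 3.2.** *This algorithm has distortion $\lambda^{O(1)}$ on $\lambda$-doubling metrics.*

### 3.3 Analysis of the algorithm

The next two propositions hold for every family as in Section 2.1. They are proved in Sections 4 and 5.

**Proposition 3.3.** $\sum_gR(g)\le\lambda^{O(1)}U$.

**Proposition 3.4.** $\mathrm{OPT}(D)\le\lambda^{O(1)}\big(U+\sum_gR(g)\big)$.

*Proof of Theorem 3.2.* The propositions give $\mathrm{OPT}(\sum_id_i)\le C\sum_i\mathrm{OPT}(d_i)$ with $C=\lambda^{O(1)}$.

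Fix a finite family, and consider the zero-sum game with payoff $\mathrm{SC}(M|d_i)-C\cdot\mathrm{OPT}(d_i)$. Scaling preserves consistency and doubling. So against every mixed strategy over $i$, some matching has expected payoff at most $0$. By the minimax theorem, one lottery has ratio at most $C$ for the whole family.

For each metric, the lotteries with ratio at most $C$ form a compact set. We have shown that these sets have the finite intersection property, so they have a common point. ∎

## 4 Items are close to agents

In this section we prove Proposition 3.3. We first show that the optimal matchings pay whenever two metrics disagree about the location of an item.

### 4.1 Conflicts

Fix an absolute constant $\Gamma\ge2$. A *conflict* at an item $g$ consists of indices $i,j$, agents $b,b'$ and items $z,z'$. Writing $s=d_i(z',g)$, $t=d_j(z,g)$ and $\Delta=D(z,g)$, we require $s,t>0$ and:

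- **(C1)** $d_i(b,g),\,d_i(z,g)\le s/100$;
- **(C2)** $d_j(b',g),\,d_j(z',g)\le t/100$, and $d_j(b,g)\le2t$;
- **(C3)** $b,b',z'$ are within $D$-distance $\Gamma\Delta$ of $g$.

The *value* of the conflict is $st/\Delta$.

A point is *close* to the conflict if its $d_i$-distance from $g$ is at most $s/10$. Every close agent prefers every close item to $z'$. Thus a close agent $y$ satisfies $t\le d_j(y,g)+d_j(y,z')\le2d_j(y,g)+t/100$, so
$$d_j(y,g)\ge t/3.\tag{1}$$
Since $b$ is close, any two close items $w,w'$ satisfy
$$\mathbf d(w,w')\le2\mathbf d(b,z'),\qquad d_j(w,w')\le5t,\qquad D(w,w')\le4\Gamma\Delta.\tag{2}$$

The *walk* of the conflict is the sequence $g_0=g$, $y_k=M_i(g_k)$, $g_{k+1}=M_j(y_k)$. Let $\delta=1/(1000(\lambda^5+2)^2)$. An $M_i$-edge is *expensive* if its $d_i$-length exceeds $\delta s$. An $M_j$-edge is *expensive* if its $d_j$-length exceeds $\delta t$.

The walk stops at its first expensive edge. Its *anchor* is the item of that edge if it is an $M_i$-edge, and the favorite item of its agent if it is an $M_j$-edge.

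**Lemma 4.1.** *The walk stops before returning to $g$. The anchor, and every point visited before the expensive edge is crossed, are within $d_i$-distance $s/500$ of $g$.*

*Proof.* Suppose that no edge up to $g_K$ is expensive, where $K\ge1$. We show that $d_i(g_K,g)\le s/1000$. This gives the distance bounds. It also gives $g_K\ne g$, by (1) applied to $y_{K-1}$.

We choose agents $c_l=y_{k_l}$ with $k_l<K$, and items $w_l$, such that
$$d_i(c_l,w_l)\le(2l+1)\delta s,\qquad d_j(c_l,w_l)\ge t/3-2l\delta t,\qquad d_i(c_l,g)\le(l+1)^2\delta s.$$
Start with $c_0=y_0$ and $w_0=g$.

Given $c_l$ with $l<\lambda^5$, let $k\le K$ be the largest index with $g_k\succeq_{c_l}w_l$. We have $k>k_l$, since $d_j(c_l,g_{k_l+1})\le\delta t<d_j(c_l,w_l)$. If $k=K$, then $d_i(g_K,g)\le(l+2)^2\delta s\le s/1000$, and we are done.

Otherwise put $c_{l+1}=y_k$ and $w_{l+1}=\mathrm{top}(c_l)$. Because $c_l$ ranks $g_k$ weakly above $w_l$ and $g_{k+1}$ below it,
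$$d_i(c_l,c_{l+1})\le d_i(c_l,w_l)+\delta s,\qquad d_j(c_l,c_{l+1})\ge d_j(c_l,w_l)-\delta t.$$
Each $c_l$ is within $\delta s$ of its favorite item in $d_i$, and within $\delta t$ in $d_j$. So the three conditions hold for $l+1$.

By the maximality of $k$, the lower bound on $d_j(c_l,c_{l+1})$ holds for every later $c_{l'}$ too. Hence the items $\mathrm{top}(c_l)$ are pairwise at $d_j$-distance at least $t/4$. They are close, so by (2) their $d_j$-diameter is at most $5t$. There are therefore at most $\lambda^5$ of them, and the construction must end with $k=K$. ∎

**Lemma 4.2.** *Any collection of conflicts with distinct triples $(g,i,j)$ has total value at most $\lambda^{O(1)}U$.*

*Proof.* The *$s$-class* of a conflict is $\lfloor\log_2s\rfloor$. Define $t$-classes and $\Delta$-classes similarly.

**Two conflicts with the same $i,j$ and $s$-class stop at different edges.** Otherwise, the walk of one passes through the item $\tilde g=g_{k+1}$ of the other, whose parameters we mark with tildes. By Lemma 4.1, the points $y_k,g,z$ are close to the second conflict. Then (1) gives $\tilde t/3\le d_j(y_k,\tilde g)\le\delta t$, while (2) gives $t\le5\tilde t$. This is a contradiction.

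We charge each conflict to the edge where it stops.

**Conflicts stopping at an $M_i$-edge $e$.** Fix $i$, $e$ and an $s$-class. These conflicts have distinct indices $j$. Take the one with the smallest $\Delta$, and mark its parameters with the subscript $1$.

The conflicts share an anchor, so the items $g,z$ of each are close to conflict $1$. By (2), each has $t\le2d_j(b_1,z_1')$. The ratios $t/\Delta$ therefore sum to at most $2D(b_1,z_1')/\Delta_1\le4\Gamma$. Summing over the classes with $s<d_i(e)/\delta$ gives a charge of $O(d_i(e)/\delta)$.

**Conflicts stopping at the $M_j$-edge of an agent $y$.** Fix $y$ and a $\Delta$-class $h$, and let $i,j$ vary. By (2) and (C3), the points $g,z,z',b$ of all these conflicts lie within $D$-distance $O(2^h)$ of $\mathrm{top}(y)$. Lemma 2.1 gives one vector $\mathbf w$ with $\|\mathbf w\|\lesssim2^h$ such that $s\le w_i$ and $t\le w_j$ for each of them. For fixed $i,j$ their $s$-classes are distinct, so their values of $s$ sum to $O(w_i)$.

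The total value in class $h$ is thus $O(2^h)$. The classes with $2^h\le\nu(y)$ contribute $O(\nu(y))$ altogether.

For the classes with $2^h>\nu(y)$, fix $j$ and a $t$-class. Each $h$ contributes $O(t)$. We claim that only $O(\lambda^6)$ values of $h$ occur.

Consider two such conflicts with $\Delta_2>16\Gamma\Delta_1$. We have $D(y,g_1)\le\nu(y)+4\Gamma\Delta_1$, so $D(y,b_1')\le6\Gamma\Delta_1$. Since $y$ prefers both $g_2$ and $z_2$ to $z_2'$, we also have $D(y,z_2')\ge\Delta_2/2$. Hence
$$D(b_1',z_2')>2\Gamma\Delta_1\ge D(b_1',z_1).$$
So $b_1'$ prefers $z_1$ to $z_2'$, and (C2) yields $d_j(z_1',z_2')\ge t_1/2$. All the items $z'$ lie within $d_j$-distance $6t$ of $\mathrm{top}(y)$, so the doubling property of $d_j$ proves the claim.

Summing over the classes with $t<d_j(y,M_j(y))/\delta$, and then over all edges, gives a total of $O(\lambda^6U/\delta)$. ∎

### 4.2 Finding conflicts

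*Proof of Proposition 3.3.* Suppose first that some item $g$ has every item at $D$-distance less than $R(g)/2$. Then $\nu(a)\ge R(g)/2$ for all $a$, and $R(g')\le3R(g)/2$ for all $g'$. So $\sum_{g'}R(g')\le3U$.

Otherwise, consider an item $g$ with $R=R(g)>0$. Let $R_0=R_0(g)$ be the smallest $D$-distance from $g$ to an item that is at least $R/2$ away. Write $\mathbf v(z)=\mathbf d(z,g)$ and $a_i=M_i(g)$. Set
$$\theta=\tfrac1{200},\qquad\Gamma_1=2400,\qquad\Gamma_0=3\Gamma_1/\theta,\qquad\Gamma=2\Gamma_0\Gamma_1.$$
Let $N=\lambda^{O(1)}$ be the bound of Lemma 2.2 for the ratio $20\Gamma$, and set
$$c=\frac1{4N},\qquad c'=\frac{\theta c}4,\qquad\delta_1=\frac{\theta c'}{2\Gamma}.$$

An item $z$ is a *reference* if $R_0\le D(z,g)\le\Gamma_0R_0$. Given a reference, write $\mathbf v=\mathbf v(z)$. Give each index $i$ the weight $v_i$ and the first label that applies:

- *costly*, if $d_i(a_i,g)>\theta^2v_i/4$;
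- *noisy*, if $\nu(a_i)>\delta_1D(a_i,g)$;
- *far*, if $D(a_i,g)>\Gamma_1\|\mathbf v\|$;
- *local*, otherwise.

For far and local indices, $D(\mathrm{top}(a_i),g)$ is within a factor $2$ of $D(a_i,g)$. It is thus at least $R/2$, and hence at least $R_0$.

We assign each item $g$ to the first of four cases that applies.

**Case 1: for some reference, costly indices have weight at least $\|\mathbf v\|/4$.** Then $R\lesssim\sum_id_i(M_i(g),g)$. These items contribute $O(U)$.

**Case 2: for some reference, noisy indices have weight at least $\|\mathbf v\|/4$.** Charge $4Rv_i/\|\mathbf v\|$ to $a_i$ for each noisy $i$. Fix an agent $a$ and let $s=\nu(a)/\delta_1$. For each $i$, only the item $M_i(a)$ can charge $a$. Every item that does so has $R(g)\le D(a,g)<s$.

The charging items with $R_0\le4s$, and their references, lie within distance $O(s)$ of $a$. Since $R\le2\|\mathbf v\|$, Lemma 2.1 bounds their total charge by $O(s)$.

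Any two charging items $g,g'$ with $R_0>4s$ satisfy $R_0(g)\le R_0(g')+2s\le2R_0(g')$. Let $R^*$ be the smallest of these values. These items and their references lie within distance $O(R^*)$ of $a$, and $R/\|\mathbf v\|\le s/R^*$. Lemma 2.1 again gives $O(s)$.

So Case 2 contributes $O(U/\delta_1)$.

**Case 3: for some reference, far indices have weight at least $\|\mathbf v\|/4$.** Let $z'$ be this reference and let $b'$ be an agent with $D(b',g)=R$. For a far index $i$ with $v_i>0$, put $b=a_i$ and $z=\mathrm{top}(b)$. Conditions (C1) and (C3) hold, and $\Delta=D(z,g)\ge1200\|\mathbf v\|$.

Condition (C2) can fail for $j$ only if $d_j(z,g)<100(d_j(b',g)+v_j)$ or $d_j(z,g)<d_j(b,z)$. Over those $j$, the quantities $d_j(z,g)$ sum to at most $300\|\mathbf v\|+\nu(b)\le\Delta/2$. We therefore get conflicts at $g$ of total value at least $\|\mathbf v\|/8\ge R/16$.

**Case 4: for every reference, local indices have weight at least $\|\mathbf v\|/4$.** We show that each reference $z$ has a *successor* $z^+=\mathrm{top}(b)$, where $b$ is the agent $a_i$ of some local index, with the following property:
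$$v_i(z^+)\le\tfrac12\theta^2v_i(z)\quad\text{on a set $I_z$ of indices with}\quad\sum_{i\in I_z}v_i(z)\ge cR_0.\tag{3}$$

The agents of local indices satisfy $D(a_i,g)\ge R_0/2$ and $\nu(a_i)\le\theta c'R_0/4$. Their favorite items are within $\Gamma R_0$ of $g$. Take a maximal set of these agents whose favorite items are pairwise at least $R_0/10$ apart. By Lemma 2.2, it has at most $N$ members.

For each local $i$, some member $b$ has $D(a_i,\mathrm{top}(b))<R_0/2\le D(a_i,g)$. Then $a_i$ prefers $\mathrm{top}(b)$ to $g$, so $d_i(\mathrm{top}(b),g)\le2d_i(a_i,g)\le\theta^2v_i/2$. The pigeonhole principle gives (3). Note that $R_0\le D(z^+,g)\le2\Gamma_1D(z,g)$.

Say that $z'$ *undercuts* $z$ if
$$\sum\{v_i(z):v_i(z')\le\theta v_i(z)\}\ge c'R_0.$$
No item undercuts itself. Start from an item $z_0$ at distance $R_0$, and put $z_{k+1}=z_k^+$ as long as $z_k$ is a reference. We claim that two of $z_1,z_2,\dots$ undercut each other.

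Suppose not. Then whenever $z_l$ undercuts $z_k$, with $k,l\ge1$, the reverse fails. Consequently
$$\mathbf v(z_l)\le\mathbf v(z_k)/\theta+\mathbf u\quad\text{for some $\mathbf u\ge0$ with $\|\mathbf u\|<c'R_0$}.\tag{4}$$

We show by downward induction on $k$ that $z_l$ undercuts $z_k$ for all $1\le k<l$. For $k=l-1$ this follows from (3). If $z_l$ undercuts $z_{k+1}$, then (3) and (4) give $v_i(z_l)\le\theta v_i(z_k)/2+u_i$ on $I_{z_k}$. The indices of $I_{z_k}$ with $v_i(z_l)>\theta v_i(z_k)$ thus have $\mathbf v(z_k)$-weight at most $2c'R_0/\theta=cR_0/2$. So $z_l$ undercuts $z_k$.

Taking $k=1$ in (4) shows that every $z_l$ is a reference. The sequence is then infinite and has distinct terms, which is impossible. This proves the claim.

Let $z=\mathrm{top}(b)$ and $z'=\mathrm{top}(b')$ be the two items. Consider the index sets
$$\{i: v_i(z)\le\theta v_i(z'),\ \ d_i(b,z)\le\theta v_i(z')\},$$
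$$\{j: v_j(z')\le\theta v_j(z),\ \ d_j(b,z)+d_j(b',z')\le\theta v_j(z)\}.$$
Since $\nu(b),\nu(b')\le\theta c'R_0/4$, the first has $\mathbf v(z')$-weight at least $c'R_0/2$, and the second has $\mathbf v(z)$-weight at least $c'R_0/2$. Every pair $(i,j)$ of positive-weight indices from these sets gives a conflict at $g$. Their total value is at least $c'^2R_0/(4\Gamma)$.

Lemma 4.2 now bounds the contribution of Cases 3 and 4 by $\lambda^{O(1)}U$. ∎

## 5 From nearby agents to a cheap matching

In this section we prove Proposition 3.4. Let $\Theta=U+\sum_gR(g)$. Let $K\ge10$ be a parameter chosen at the end, and put $\varepsilon=1/(20K)$. The constants hidden in $\lesssim$ do not depend on $K$.

### 5.1 Giving every location a ranking

For an item $g$, let $\kappa(g)$ be a $D$-nearest agent, and put $\mathbf r(g)=2\mathbf d(g,\kappa(g))$. Thus $\|\mathbf r(g)\|=2R(g)$.

Scan the items in nondecreasing order of $R$. Add $g$ to a set $X$ if its $D$-distance to every current member exceeds $2R(g)/\varepsilon$. Each item $g$ then has a *location* $x\in X$ with $R(x)\le R(g)$ and $D(g,x)\le2R(g)/\varepsilon$. Give each agent the location of its favorite item.

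Since $R(\mathrm{top}(a))\le\nu(a)$, moving all $2n$ points to their locations costs $O(K\Theta)$ in $D$. The sum of $\|\mathbf r\|$ over these $2n$ locations is at most $2\Theta$. We may assume $|X|\ge2$, since otherwise we are done.

Let $x\in X$ rank $X$ as $\kappa(x)$ does, except that $x$ itself comes first. For distinct $y,z\in X$, let $B(y,z)=\{w\in X:w\succeq_yz\}$. Then $\|\mathbf r(y)\|\le\varepsilon D(y,z)$, and all $w,w'\in B(y,z)$ satisfy
$$\mathbf d(y,w)\le\mathbf d(y,z)+\mathbf r(y),\qquad\mathbf d(w,w')\le2\mathbf d(y,z)+2\mathbf r(y),\qquad D(w,w')\le3D(y,z).\tag{5}$$
For a function of pairs and a set $V\subseteq X$, we write $D(V)$, $\mathbf d(V)$, and so on, for its maximum over pairs in $V$.

### 5.2 An auxiliary metric

Define the relative noise
$$\eta(y,z)=\frac{\|\mathbf r(y)\|}{\max_{w\in B(y,z)}D(y,w)}\le\varepsilon,$$
which is nonincreasing as $z$ moves down the ranking of $y$. Let $H=K\cdot D(X)/\min_{x\ne y}D(x,y)$.

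From the unordered pair $\{y,z\}$, with either endpoint in the role of $y$, we allow two kinds of moves:

- a *step* to any pair of distinct points in $B(y,z)$, of cost $2(1+K\eta(y,z))$;
- a *jump* to $\{y,z^+\}$, where $z^+$ immediately follows $z$ in $\succ_y$, of cost $H$.

Fix a pair $e^*=\{x^*,y^*\}$ with $B(x^*,y^*)=X$. Let $1/\sigma(e)$ be the least product of costs along a sequence of moves from $e$ to $e^*$, and let $\sigma(x,x)=0$. Then
$$\sigma(w,w')\le2(1+K\eta(y,z))\,\sigma(y,z)\le3\sigma(y,z)\qquad\text{for }w,w'\in B(y,z).\tag{6}$$

Put $\rho=\sqrt{\sigma D}$ on pairs, and $\rho(V)=\sqrt{\sigma(V)D(V)}$ on sets. Let $\tau$ be the shortest-path metric on $X$ with edge lengths $\rho$. To compare $\tau$ with $\rho$, we split walks recursively.

**The tree of a walk.** Let $p_0,\dots,p_N$ be a walk in $X$ with consecutive points distinct. An *arc* is an interval $I=[u,v]\subseteq[0,N]$ with $u<v$ and $2u,2v\in\mathbb Z$. With $a=\lfloor u\rfloor$ and $b=\lceil v\rceil$, put $V(I)=\{p_a,\dots,p_b\}$. We abbreviate $\rho(V(I))$ to $\rho(I)$, and similarly for other functions.

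The root of the tree is $[0,N]$, and arcs of length $1/2$ are leaves. Consider any other arc $I$. Let $k>a$ be the smallest index such that the point of $V(I)$ ranked last by $p_k$ occurs among $p_a,\dots,p_k$. The point ranked last by $p_{k-1}$ then occurs among $p_{k-1},\dots,p_b$. There are two cases.

- If $a+1<k<b$, we *halve* $I$ at $k-\frac12$. For each child $I'$, there are $y\in\{p_{k-1},p_k\}$ and $w$, both in $V(I')$, with
$$V(I)\subseteq B(y,w).\tag{7}$$
- If $k=a+1$ or $k=b$, we split off the first or last half-edge of $I$, respectively, as a leaf. We call $I$ *terminal*, with *long edge* $\{p_{k-1},p_k\}$.

Leaves are also terminal, with their own edge as long edge. For every terminal arc $T$, the long edge can be written as $\{y,z\}$ with $V(T)\subseteq B(y,z)$. Each edge of the walk is halved at most once, and is long for at most four terminal arcs.

Set $\pi=1$ at the root and at the children of terminal arcs. Set $\pi(I')=\pi(I)/2$ for the children of a halved arc. The *descent* from $I$ repeatedly moves to a uniformly random child until it reaches a terminal arc. It reaches a possible endpoint $T$ with probability $\pi(T)/\pi(I)$.

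**Lemma 5.1.** *With probability at least $2/3$, every arc $J$ of the descent from $I$ satisfies $\rho(J)/\pi(J)\ge\rho(I)/(2\pi(I))$.*

*Proof.* Let $\beta(J)D(J)$ be the sum of the $D$-lengths of the first and last edges of $J$, so $\beta(J)\in[0,2]$. We show that
$$\Psi(J)=(8-\beta(J))\,\pi(J)^2/\rho(J)^2$$
is a supermartingale along the descent.

Suppose $J$ is halved at an edge of length $\gamma D(J)$, and let $J'$ be a child. In (7) we have $\|\mathbf r(y)\|\le\varepsilon\gamma D(J)$ and $\eta(y,w)\le2\varepsilon\gamma$. By (5) and (6),
$$q:=\frac{D(J)}{2D(J')}\le1+3\varepsilon\gamma,\qquad\frac{\sigma(J)}{2\sigma(J')}\le1+2K\varepsilon\gamma.$$

Write $\beta(J')=2qx$. Then $x\in[0,2]$, and the values of $x$ for the two children sum to $\beta(J)+2\gamma$. The function $q\mapsto(8-2qx)q$ is increasing on $[0,1]$, so $(8-2qx)q\le(8-2x)(1+3\varepsilon\gamma)$. Averaging over the two children gives
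$$\frac{\mathbb E[\Psi(J')]}{\Psi(J)}\le\frac{8-\beta(J)-2\gamma}{8-\beta(J)}(1+3\varepsilon\gamma)(1+2K\varepsilon\gamma)\le1,$$
because the fraction is at most $1-\gamma/4$ and $3\varepsilon+2K\varepsilon\le1/4$.

If the conclusion fails at $J$, then $\Psi(J)>3\Psi(I)$. By Ville's inequality, this has probability at most $1/3$. ∎

Apply the lemma to the root. The endpoints $T$ of its descent satisfy $\sum_T\rho(T)\ge\rho(p_0,p_N)/3$, and each $\rho(T)$ is at most three times the $\rho$-length of its long edge. Hence $\rho/36\le\tau\le\rho$. With (5) and (6), this gives
$$\tau(V)\asymp\rho(V),\qquad\text{and}\qquad\tau(V)\lesssim\tau(y,z)\ \text{ whenever }V\subseteq B(y,z).\tag{8}$$

### 5.3 Comparing the metrics with $\tau$

For $V\subseteq X$ with $|V|\ge2$, define the vectors
$$\boldsymbol\mu(V)=\max_{p,q\in X}\frac{\mathbf d(p,q)}{\tau(V\cup\{p,q\})},\qquad\boldsymbol\varphi(V)=\tau(V)\,\boldsymbol\mu(V).$$
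So $\mu_i(V)$ is the largest slope of $d_i$ relative to $\tau$ at the scale of $V$ or above. For $V'\subseteq V$ we have $\tau(V\cup\{p,q\})\le\tau(V)+\tau(V'\cup\{p,q\})$, and therefore
$$\boldsymbol\mu(V')\ge\boldsymbol\mu(V),\qquad\boldsymbol\varphi(V')\le2\boldsymbol\varphi(V).\tag{9}$$

The next lemma bounds $\boldsymbol\varphi(V)$ by a multiple of $\mathbf d(V)$, up to an error that is small when summed over the metrics.

**Lemma 5.2.** *There are $C_K=O(\sqrt K)$ and vectors $\boldsymbol\ell(x,v)\ge0$, nonincreasing as $v$ moves down $\succ_x$, such that*
$$\|\boldsymbol\ell(x,v)\|\,\tau(x,v)\lesssim\frac{D(x,v)}{\sqrt K},\qquad\boldsymbol\varphi(V)\le C_K\,\mathbf d(V)+\tau(V)\,\boldsymbol\ell(x,v)$$
*for all $V$ and all distinct $x,v\in V$.*

*Proof.* Fix $x\ne y$. Write $\mathbf s(v)=\mathbf d(x,v)/\sigma(x,v)$ and $\omega(v)=\|\mathbf s(v)\|$.

**Step 1.** *There is a vector $\mathbf u(y)$ with $\|\mathbf u(y)\|\lesssim\omega(y)/K$ such that*
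$$\mathbf s(z)\lesssim\mathbf s(v)+\mathbf u(y)\qquad\text{whenever }y\succeq_xv\succeq_xz.\tag{10}$$

Take an optimal sequence of moves from $e_0=\{x,y\}$, and cut it just before its first jump, if there is one. This gives pairs $e_l=\{y_l,z_l\}$ for $0\le l\le k$, oriented as in the move out of $e_l$. If the sequence ends at $e^*$, use the orientation $(x^*,y^*)$. Put
$$\sigma_l=\sigma(e_l),\quad\eta_l=\eta(y_l,z_l),\quad\mathbf s_l=\mathbf d(e_l)/\sigma_l,\quad\mathbf n_l=\mathbf r(y_l)/\sigma_l.$$

For $l<k$, optimality gives $\sigma_{l+1}=2(1+K\eta_l)\sigma_l$. So by (5),
$$\mathbf s_{l+1}\le\frac{\mathbf s_l+\mathbf n_l}{1+K\eta_l}.$$
Since $\|\mathbf n_l\|\le2\eta_l\|\mathbf s_l\|$, we get $\|\mathbf s_l\|-\|\mathbf s_{l+1}\|\ge K\|\mathbf n_l\|/4$. Also $\|\mathbf n_k\|\le\varepsilon\|\mathbf s_k\|$.

Hence $\mathbf n=\sum_{l=0}^k\mathbf n_l$ has norm $O(\omega(y)/K)$, and $\mathbf s_{l'}+\mathbf n_{l'}\le\mathbf s_l+\mathbf n$ for $l\le l'$. Define
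$$\mathbf u(y)=\mathbf n+\big(\mathbf r(x)+\mathbf d(X)/H\big)/\sigma_0.$$
Its norm is as claimed, since $\|\mathbf d(X)\|\le3D(X)$ by (5).

We next show by induction that $\sigma(x,w)\le\sigma_l$ for all $w\in e_l$. Let $w\in e_{l+1}$. If $x\in B(y_l,z_l)$, then (6) gives $\sigma(x,w)\le\sigma_{l+1}$. Otherwise $w\in B(y_l,x)$ and $\eta(y_l,x)\le\eta_l$. Then (6) gives $\sigma(x,w)\le2(1+K\eta_l)\sigma(y_l,x)\le\sigma_{l+1}$.

For $v$ with $y\succeq_xv$, let $l(v)$ be the largest $l\le k$ with $e_0\cup\dots\cup e_l\subseteq B(x,v)$. Then $\sigma_{l(v)}\le3\sigma(x,v)$, and one of the following holds.

1. $l(v)<k$. Then $x$ ranks some $w\in e_{l(v)+1}$ below $v$, so $\sigma(x,v)\le3\sigma(x,w)\le9\sigma_{l(v)}$.
2. $l(v)=k$ and $v\in B(y_k,z_k)$. Then $x$ and $v$ both lie in $B(y_k,z_k)$ or both lie in $B(y_k,x)$, so $\sigma(x,v)\le3\sigma_k$.
3. $l(v)=k$ and $v\notin B(y_k,z_k)$. Then the move out of $e_k$ is a jump, and $H\sigma_k\le3\sigma(y_k,v)\le9\sigma(x,v)$.

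If $v$ or $z$ is in the third case, then $\sigma(x,z)\gtrsim H\sigma_0$, so $\mathbf s(z)\lesssim\mathbf u(y)$.

Otherwise let $l=l(v)\le l'=l(z)$. The set $B(y_{l'},z_{l'})$ contains $z$ or a point that $x$ ranks below $z$. Applying (5) along $x,y_l,\dots,y_{l'}$ gives
$$\mathbf d(x,z)\le\mathbf d(x,v)+2\mathbf r(x)+\sum_{p=l}^{l'}\sigma_p(\mathbf s_p+\mathbf n_p)\le\mathbf d(x,v)+2\mathbf r(x)+2\sigma_{l'}(\mathbf s_l+\mathbf n).$$
Here $\mathbf s_l\lesssim\mathbf s(v)+\mathbf r(x)/\sigma_0$, because $e_l\subseteq B(x,v)$ and $\sigma_l\asymp\sigma(x,v)$. Dividing by $\sigma(x,z)\gtrsim\max\{\sigma_{l'},\sigma(x,v)\}$ proves (10).

**Step 2.** *There is a vector $\mathbf u'(y)$ with $\|\mathbf u'(y)\|\lesssim\sqrt{\omega(y)/K}$ such that*
$$\frac{\mathbf d(x,z)}{\rho(x,z)}\lesssim\sqrt K\,\frac{\mathbf d(x,v)}{\rho(x,v)}+\mathbf u'(y)\qquad\text{whenever }y\succeq_xv\succeq_xz.\tag{11}$$

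The left side equals $\mathbf s(z)/\sqrt{\omega(z)}$. Taking norms in (10) shows that $\omega(v)\lesssim\omega(y)$. If $\omega(z)\ge\omega(y)/K$, then (10) gives (11) with the error term $\sqrt{K/\omega(y)}\,\mathbf u(y)$.

Group the remaining points $z$ by $\lfloor\log_2\omega(z)\rfloor$, and let $z_h$ be the highest-ranked point of group $h$. Apply (10) with $z_h$ in place of $y$ and $v$. Throughout the group, the left side of (11) is then bounded by a single vector of norm $O(\sqrt{\omega(z_h)})$. These norms sum to $O(\sqrt{\omega(y)/K})$. Let $\mathbf u'(y)$ be the sum of all these error vectors.

**Step 3.** Suppose $V$ contains $x$, and its last point $v$ in $\succ_x$ satisfies $y\succeq_xv$. Then $\tau(V)\asymp\tau(x,v)$ by (8). The triangle inequality gives
$$\boldsymbol\mu(V)\le2\max_z\frac{\mathbf d(x,z)}{\tau(V\cup\{z\})}.$$
Use (5) for the points $z$ ranked above $v$, and (11) for the others. This yields
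$$\boldsymbol\mu(V)\le C_K\,\frac{\mathbf d(V)}{\tau(V)}+\boldsymbol\ell_0(x,y),$$
where $\boldsymbol\ell_0(x,y)$ is a constant multiple of $\mathbf u'(y)+\mathbf r(x)/\rho(x,y)$. Since $\sqrt{\omega(y)}=D(x,y)/\rho(x,y)$, this vector has the required norm.

Finally, let $\boldsymbol\ell(x,v)$ be the minimum of $\boldsymbol\ell_0(x,y)$ over all $y\ne x$ with $y\succeq_xv$. ∎

For a pair $e$, define
$$\mathbf E(e)=\max\{\tau(x,v)\,\boldsymbol\ell(x,v):\ x\in e,\ 0<D(x,v)\le3D(e)\}.$$

**Lemma 5.3.** $\|\mathbf E(e)\|\le\lambda^{O(1)}D(e)/\sqrt K$.

*Proof.* Fix $x\in e$ and a power of two $s\le3D(e)$. Consider the points $v$ with $s<D(x,v)\le2s$. Each satisfies $D(v,\kappa(v))\le\varepsilon s$. By Lemma 2.2, a maximal $s/4$-separated subset has $\lambda^{O(1)}$ points. So these points split into $\lambda^{O(1)}$ cells of $D$-diameter less than $s/2$.

Let $v_0$ be the point of a cell ranked highest by $x$. Every $v$ in the cell lies in $B(v_0,x)$, so $\tau(x,v)\boldsymbol\ell(x,v)\lesssim\tau(x,v_0)\boldsymbol\ell(x,v_0)$. The right side has norm $O(s/\sqrt K)$. Sum over the cells and over $s$. ∎

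### 5.4 Splitting a Lipschitz function

**Lemma 5.4.** *If $|f(x)-f(y)|\le D(x,y)$ on $X$, then $f=\sum_ih_i$, where $|h_i(x)-h_i(y)|\lesssim\varphi_i(V)$ for all $V$ and all $x,y\in V$.*

*Proof.* In this proof, "Lipschitz" refers to $\tau$. For $\beta>0$ let
$$a_i(x,\beta)=\max_{p,q\in X}\big[d_i(p,q)-\beta\max\{\tau(x,p),\tau(x,q)\}\big]\ge0.$$
This is $\beta$-Lipschitz in $x$ and nonincreasing in $\beta$. It vanishes for large $\beta$ and tends to $d_i(X)$ as $\beta\to0$.

**Atoms.** An *atom* is a triple $\alpha=(i,l,\xi)$ with $1\le i\le m$, $l\in\mathbb Z$ and $\xi\in[0,1]$. Atoms carry the measure $2^l\,d\xi$. The *height* of an atom is the $1$-Lipschitz function
$$t_\alpha(x)=\xi\cdot\frac{a_i(x,2^l)-a_i(x,2^{l+1})}{3\cdot2^l}.$$
Heights are uniformly bounded and vanish for large $l$. We claim that
$$D(x,y)\le6\int\min\{\tau(x,y),t_\alpha(x)\}\,d\alpha.\tag{12}$$

Fix $i$, and first take $\xi=1$. If $l$ is the largest index whose height at $x$ is at least $\tau(x,y)$, then the sum over $l$ is at least
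$$2^l\tau(x,y)+a_i(x,2^{l+1})/3\ge d_i(x,y)/3.$$
If there is no such index, the sum telescopes to $d_i(X)/3$. Integrating over $\xi$ loses at most a factor $2$. This proves (12).

**Generations.** For $s\ge0$, let $S(x,s)$ be the measure of $\{\alpha:t_\alpha(x)>s\}$. Because of the factor $\xi$, this is continuous, convex and nonincreasing in $s$. Put
$$T_k(x)=\min\{s\ge0:S(x,s)\le2^k\},\qquad\gamma_k=T_k-T_{k+1}.$$
Each $T_k$ is $1$-Lipschitz, and convexity gives $\gamma_{k-1}\ge\gamma_k/2$. Define
$$w_{k,\alpha}=\max\big\{0,\ \min\{\gamma_k,\ t_\alpha-T_{k+1},\ 4(T_{k-2}-t_\alpha)\}\big\},\qquad Z_k=\int w_{k,\alpha}\,d\alpha.$$

The function $w_{k,\alpha}$ is $8$-Lipschitz. It is positive only where $T_{k+1}<t_\alpha<T_{k-2}$. At a given point, this holds for at most three values of $k$ per atom, and for atoms of measure at most $2^{k+1}$ per value of $k$. Also, $w_{k,\alpha}=\gamma_k$ where $T_k<t_\alpha\le T_{k-1}$, and if $\gamma_k>0$ these atoms have measure $2^{k-1}$. Therefore
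$$w_{k,\alpha}\le\gamma_k\le2^{1-k}Z_k,\qquad\text{and $Z_k$ is $O(2^k)$-Lipschitz}.\tag{13}$$

**Layers of $f$.** Divide $f$ by $6$, and let $f_k(x)=\min_y[f(y)+2^k\tau(x,y)]$. These functions are $2^k$-Lipschitz and increase to $f$. By (12) and (13),
$$f(x)-f_k(x)\le\int_0^{T_k(x)}S(x,s)\,ds\le\sum_{j\ge k}2^{j+1}\gamma_j(x)\le4\sum_{j\ge k}Z_j(x).$$

Fix an integer $k_0$. Put $F_{k_0}=f_{k_0}$ and $F_{k+1}=\min\{f_{k+1},F_k+4Z_k\}$. By induction, $F_k$ is $O(2^k)$-Lipschitz and $0\le f-F_k\le4\sum_{j\ge k}Z_j$. So $F_k=f$ for large $k$.

Write $F_{k+1}-F_k=q_kZ_k$ with $q_k\in[0,4]$, taking $q_k=0$ where $Z_k=0$. Define $h_\alpha=\sum_{k\ge k_0}q_kw_{k,\alpha}$. Then
$$\int h_\alpha\,d\alpha=f-f_{k_0},\qquad0\le h_\alpha\le12t_\alpha.$$
Since $q_kZ_k$ and $Z_k$ are $O(2^k)$-Lipschitz, we have $Z_k(x)|q_k(x)-q_k(y)|\lesssim2^k\tau(x,y)$. With (13), this shows that $q_kw_{k,\alpha}$ is $O(1)$-Lipschitz. At most six terms are nonzero at $x$ or $y$, so $h_\alpha$ is $O(1)$-Lipschitz too.

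Let $h_i$ be the integral of $h_\alpha$ over the atoms with first coordinate $i$. For $\beta>0$, use the Lipschitz bound on atoms with $2^l<\beta$ and the height bound on the others:
$$|h_i(x)-h_i(y)|\lesssim\beta\tau(x,y)+a_i(x,\beta)+a_i(y,\beta).$$
For $x\in V$ we have $d_i(p,q)\le\mu_i(V)\big(\tau(V)+2\max\{\tau(x,p),\tau(x,q)\}\big)$. Hence $a_i(x,2\mu_i(V))\le\varphi_i(V)$, and the choice $\beta=2\mu_i(V)$ gives the required bound. If $\mu_i(V)=0$, then $d_i$ and $h_i$ vanish on $X$.

It remains to assign $f_{k_0}$. Choose $i$ with $d_i(X)>0$, and choose $k_0$ with $2^{k_0}\le d_i(X)/\tau(X)$. Since $\mu_i(V)\ge d_i(X)/\tau(X)$ for all $V$, we may add $f_{k_0}$ to $h_i$. ∎

### 5.5 Bounding the cost of alternating cycles

The function $h_i$ need not be $O(C_K)$-Lipschitz for $d_i$, because of the error in Lemma 5.2. The next lemma moves this error from the edges of $M_i$ to the edges of a second matching, which will not depend on $i$.

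**Lemma 5.5.** *Let $p_0,\dots,p_N=p_0$ be a closed walk in $X$ with consecutive points distinct, and color its edges red and blue. Then*
$$\Big|\sum_{\text{red }(p_{k-1},p_k)}\big(h_i(p_k)-h_i(p_{k-1})\big)\Big|\lesssim\sqrt K\Big(\sum_{e\text{ red}}d_i(e)+\sum_kr_i(p_k)\Big)+\sum_{e\text{ blue}}E_i(e).$$

*Proof.* We drop the index $i$ and use the tree of the walk. Extend $h$ linearly along edges, and let $\partial(I)$ be its increment over the arc $I$. Then $|\partial(I)|\lesssim\varphi(I)$.

Call $I$ a *hole* if $C_Kd(I)\le\varphi(I)/2$. Call it *shielded* if it has an ancestor $I_0$, possibly itself, that is a hole with $\mu(I)\le2\mu(I_0)$. Otherwise call it *open*. By the definitions and Lemma 5.2,
$$I\text{ open}\implies\varphi(I)\le2C_Kd(I),\tag{14}$$
$$I\text{ shielded}\implies\mu(I)\le4\ell(x,v)\ \text{ for all distinct }x,v\in V(I).\tag{15}$$

A *switch* is an arc whose status differs from that of its parent. The increment over the root is zero, so the sum of $\partial$ over shielded leaves is a signed sum of $\partial$ over switches. The sum over red leaves equals the sum over red open leaves, minus the sum over blue shielded leaves, plus the sum over all shielded leaves. The left side of the lemma is therefore at most a constant times
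$$\sum_{I\text{ red open leaf}}\varphi(I)+\sum_{I\text{ blue shielded leaf}}\varphi(I)+\sum_{J\text{ switch}}\varphi(J).$$

The first two sums are bounded as required by (14) and (15). For a switch $J$ with parent $P$, one of the two arcs is open, so (9) and (14) give
$$\varphi(J)\lesssim C_Kd(P).\tag{16}$$

**Switches with a terminal parent.** Let $e$ be the long edge of $P$.

If $e$ is red, then (5) and (16) bound $\varphi(J)$ by $O(C_K)$ times the sum of $d(e)$ and the values of $r$ at the endpoints of $e$.

If $e$ is blue and $P$ is shielded, then $\varphi(J)\le2\mu(P)\tau(P)\lesssim E(e)$ by (8) and (15).

If $e$ is blue and $J$ is shielded, choose an endpoint $x$ of $e$ in $V(J)$. Let $v$ be the last point of $V(J)$ in $\succ_x$. Then $D(x,v)\le3D(e)$, and $\varphi(J)\lesssim\ell(x,v)\tau(x,v)\le E(e)$.

Each edge is charged $O(1)$ times in this way.

**Switches with a halved parent.** By (7), (8) and (9), $\mu(J)\lesssim\mu(P)$. One of $J,P$ is shielded, so
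$$\mu(J)\lesssim\ell(x,v)\qquad\text{for all distinct }x,v\in V(J).\tag{17}$$

Call an endpoint $T$ of the descent from $J$ *good for $J$* if the path to it satisfies the conclusion of Lemma 5.1. Charge $\pi(T)\varphi(J)/\pi(J)$ to each good $T$. These charges total at least $2\varphi(J)/3$.

Fix $T$, with long edge $e$. Let $J^*$ be the deepest switch that charges it, with parent $P^*$. Every switch $J$ that charges $T$ satisfies $\tau(J)/\pi(J)\lesssim\tau(J^*)/\pi(J^*)$.

Along a path down the tree, $\mu$ is nondecreasing. A switch from open to shielded is itself a hole, so $\mu$ more than doubles by the next switch. Thus the values $\mu(J)$ of the switches charging $T$ sum to $O(\mu(J^*))$. The total charge to $T$ is
$$O\big(\pi(T)\,\varphi(J^*)/\pi(J^*)\big).$$

If $e$ is blue, then goodness and (17) bound this by $O(\mu(J^*)\tau(T))\lesssim E(e)$.

If $e$ is red, we use (16). For a halved arc $Q$, let $r_Q$ be the sum of $r$ over the endpoints of the edge at which it is halved. By (5) and (7), $d(Q)\le2d(Q')+2r_Q$ for each child $Q'$. Hence
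$$\frac{d(P^*)}{\pi(P^*)}\le\frac{d(T)}{\pi(T)}+\sum_Q\frac{2r_Q}{\pi(Q)},$$
where $Q$ ranges over the halved arcs whose descent can end at $T$.

Multiply by $C_K\pi(T)$ and sum over the terminal arcs $T$ with a red long edge. For each $Q$, the ratios $\pi(T)/\pi(Q)$ sum to at most $1$. Each edge is halved at most once. Finally, (5) bounds $d(T)$ by twice the sum of $d(e)$ and the value of $r$ at an endpoint of $e$. This gives the stated bound. ∎

We can now finish the proof.

*Proof of Proposition 3.4.* Move all agents and items to their locations. Let $O$ be a matching of minimum $D$-cost after the move, and let $W$ be its cost. By Kantorovich–Rubinstein duality, some $f$ with $|f(x)-f(y)|\le D(x,y)$ satisfies
$$W=\sum_af(a)-\sum_gf(g),$$
where points are identified with their locations. Write $f=\sum_ih_i$ as in Lemma 5.4.

For each $i$, decompose $M_i\cup O$ into alternating cycles, with $M_i$ red and $O$ blue. Traverse red edges from item to agent, and omit edges whose endpoints have the same location. The red increments of $h_i$ sum to $\sum_ah_i(a)-\sum_gh_i(g)$.

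By Section 5.1, the $d_i$-costs of the matchings $M_i$ after the move sum to $O(K\Theta)$, and the terms $r_i(p_k)$ sum to $O(\Theta)$. Summing Lemma 5.5 over all cycles and all $i$, and applying Lemma 5.3, gives
$$W\lesssim K^{3/2}\Theta+\sum_{e\in O}\|\mathbf E(e)\|\le K^{3/2}\Theta+\frac{\lambda^{O(1)}}{\sqrt K}\,W.$$
Choose $K=\lambda^{O(1)}$ large enough that the last term, including the hidden constant, is at most $W/2$. Then $W\lesssim K^{3/2}\Theta$. Moving the points back adds $O(K\Theta)$. ∎

## 6 Conclusion and Future Directions

Rankings suffice to approximate the minimum-cost matching within a constant factor in every fixed dimension, and the optimal factor is polynomial in the doubling constant. The growth with $n$ in the lower bound for general metrics therefore requires growing dimension.

Our algorithm is randomized, is not known to be efficient, and addresses the utilitarian cost. We leave open whether the same bound can be achieved deterministically or in polynomial time, and whether a constant bound holds for the egalitarian cost in the plane, as it does on the line. For the Euclidean norm, the dependence on the dimension $q$ lies between $\Omega(q)$ and $2^{O(q)}$. Our constants are large, and the exact distortion of the plane remains unknown.
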